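\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SI}{\mathcal{SI}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\IO}{IO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inn}{inn}

\begin{document}

\title{The Topological Complexity of Torelli Groups}
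\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the (higher) topological complexity of the Torelli group of a closed oriented surface of genus $g\geq 2$, with any number of marked points. Without marked points, the topological complexity is $6g-10$. We also determine these invariants for the Johnson kernel, the hyperelliptic Torelli group, the Torelli groups of free groups, and all finite-index subgroups of these groups. The main geometric step is to show that a Mess subgroup acts freely on the pairs of closed curves whose homology classes are in general position.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's \emph{topological complexity} \cite{Far03} counts the continuous rules that are needed to plan motions in a space. It is a homotopy invariant, so each discrete group $G$ has a topological complexity $\TC(G)$, namely that of a $K(G,1)$. Farber posed the problem of computing this number from the group \cite{Far06}. In this paper, we solve that problem for the Torelli groups of closed and marked surfaces, and for those of free groups. We first describe the results.

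We write $\TC_r(G)$, for $r\geq 2$, for Rudyak's \emph{higher topological complexity} \cite{Rud10}, so that $\TC_2(G)=\TC(G)$. Let $S_g$ be a closed oriented surface of genus $g\geq 2$, with mapping class group $\Mod_g$. The \emph{Torelli group} $\I_g$ is the kernel of the action of $\Mod_g$ on $H_1(S_g;\Z)$. Our main result is the following (Theorem~\ref{thm:closed}).

\begin{introtheorem}\label{intro:closed}
For $g\geq 2$ and $r\geq 2$, we have
$$\TC_r(\I_g)=r(3g-5).$$
In particular, $\TC(\I_g)=6g-10$.
\end{introtheorem}

Bestvina, Bux and Margalit proved that $\I_g$ has cohomological dimension $3g-5$ \cite{BBM10}. This places $\TC(\I_g)$ between $3g-5$ and $6g-10$. For $g=2$ the group is free, and the value is standard. For $g\geq 3$ we know of no earlier improvement on these bounds. The closest earlier computations are those for pure braid groups of surfaces \cite{CF11,GG18} and for subgroups of Artin's braid groups \cite{GRM18}. The upper bound is also known to be attained by non-elementary torsion-free hyperbolic groups \cite{Dra20,HL22}. The proofs in that case use the fact that centralizers are cyclic, which fails in $\I_g$ for $g\geq 3$.

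For the lower bound we use a criterion of Grant, Lupton and Oprea \cite{GLO15a}, extended to $r\geq 3$ by Farber and Oprea \cite{FO19}. It calls for two large subgroups whose conjugates intersect trivially. Abelian subgroups of $\I_g$ have rank at most $2g-3$ \cite{Vau02}, so a pair of them gives at best $\TC(\I_g)\geq 4g-6$. We use instead the subgroup $A_g\leq\I_g$ of dimension $3g-5$ that Mess constructed by repeatedly sliding handles \cite{Mes90}. Its construction comes with a decomposition $H_1(S_g;\Q)=V_1\oplus\cdots\oplus V_g$ into planes, one for each handle. Call two homology classes a \emph{generic pair} if they project to a basis of every $V_j$. The new geometric ingredient is as follows (Theorem~\ref{thm:free}).

\begin{introtheorem}\label{intro:free}
Let $\xi$ and $\eta$ be free homotopy classes of oriented closed curves in $S_g$, not necessarily simple, whose homology classes are a generic pair. Then no non-trivial element of $A_g$ fixes both $\xi$ and $\eta$.
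\end{introtheorem}

This has a direct consequence for \emph{Torelli space}, the quotient of Teichm\"uller space by $\I_g$. A point of Torelli space is a hyperbolic surface whose first homology is identified with that of $S_g$. One may ask how many continuous rules are needed to represent given homology classes by closed geodesics. We have the following answer (Corollary~\ref{cor:geodesics}).

\begin{introcorollary}\label{intro:geodesics}
Let $x,y\in H_1(S_g;\Z)$ have intersection number $1$. Consider the covering of Torelli space whose fibre over a surface is the set of pairs of oriented closed geodesics that represent $x$ and $y$. This covering has sectional category $3g-5$.
\end{introcorollary}

Now let $\I_{g,n}$ be the subgroup of the pure mapping class group of $S_g$ with $n$ marked points that acts trivially on $H_1(S_g;\Z)$. Already for $n=1$, no pair of subgroups can give the sharp bound (Remark~\ref{rem:nopair}). We therefore combine the subgroup criterion with cup products, and obtain the following result (Corollary~\ref{cor:marked}).

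\begin{introtheorem}\label{intro:marked}
For $g\geq 2$, $n\geq 1$ and $r\geq 2$, we have
$$\TC_r(\I_{g,n})=r(3g-4+n).$$
\end{introtheorem}

We also treat several relatives of $\I_g$. The \emph{Johnson kernel} $\K_g$ is the subgroup generated by Dehn twists about separating curves. The \emph{hyperelliptic Torelli group} $\SI_g$ consists of the elements of $\I_g$ that commute with a fixed hyperelliptic involution. Finally, $\IA_n$ is the group of automorphisms of the free group of rank $n$ that act trivially on its abelianization, and $\IO_n$ is its quotient by the inner automorphisms. The next statement collects Theorems~\ref{thm:johnson} and~\ref{thm:IA}.

\begin{introtheorem}\label{intro:others}
For $g\geq 2$, $n\geq 3$ and $r\geq 2$, we have
\begin{align*}
\TC_r(\K_g)&=r(2g-3), & \TC_r(\SI_g)&=r(g-1),\\
\TC_r(\IA_n)&=r(2n-3), & \TC_r(\IO_n)&=r(2n-4).
\end{align*}
\end{introtheorem}

In Theorems~\ref{intro:closed}, \ref{intro:marked} and~\ref{intro:others}, each group may be replaced by any of its finite-index subgroups. In every case the value is $r$ times the cohomological dimension. Summing a series gives the following.

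\begin{introcorollary}\label{intro:series}
If $G$ is any of these groups, and $d$ is its cohomological dimension, then
$$\sum_{r\geq 1}\TC_{r+1}(G)\,t^r=\frac{d\,t(2-t)}{(1-t)^2}.$$
\end{introcorollary}

This series has the form that Farber and Oprea conjectured for finite complexes \cite{FO19}, with a numerator whose value at $t=1$ is the Lusternik-Schnirelmann category. That conjecture is false in general \cite{FKS20}.

Section~\ref{sec:bound} contains the general lower bound. In Section~\ref{sec:closed} we prove Theorem~\ref{intro:free}, and deduce the results for closed surfaces. Marked points are added in Section~\ref{sec:marked}. In Section~\ref{sec:free} we turn to free groups, and end with two cases that we have not been able to settle.

Here are the definitions and standard facts that we use. The \emph{sectional category} $\secat(p)$ of a fibration $p$ is the least $k$ such that the base is covered by $k+1$ open sets over which $p$ has sections. The \emph{category} $\cat(X)$ is the least $k$ such that $X$ is covered by $k+1$ open sets that are contractible in $X$. Let $P_r\colon PX\to X^r$ be the fibration that evaluates a free path at $r$ equally spaced times. Then $\TC_r(X)=\secat(P_r)$. An element of $H^*(X^r)$ is a \emph{zero-divisor} if it vanishes on the diagonal. Homology and cohomology have rational coefficients unless others are shown.

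For a group $G$, we write $BG$ for a $K(G,1)$ complex and $\cd(G)$ for the cohomological dimension. We have $\cat(BG)=\cd(G)$, by the theorems of Eilenberg-Ganea, Stallings and Swan (see \cite{CLOT03}). The sectional category of a surjective fibration is at most the category of its base. Hence, for every subgroup $G'\leq G$,
\begin{equation}\label{eq:upper}
\TC_r(G')\leq \cd\big((G')^r\big)\leq r\cd(G).
\end{equation}
We also use that $\cd(G)\leq\cd(N)+\cd(G/N)$ for a normal subgroup $N$. Our reference for mapping class groups is \cite{FM12}, and $T_c$ denotes the Dehn twist about $c$.

\section{A Lower Bound from Disjoint Subgroups}\label{sec:bound}

Say that subgroups $A$ and $B$ of a group $Q$ are \emph{disjoint in $Q$} if $A\cap hBh^{-1}=\{1\}$ for every $h\in Q$. The criterion of \cite{GLO15a} states that $\TC(Q)\geq\cd(A\times B)$ for such a pair. We need a version that allows for additional zero-divisors. Its proof combines two known techniques: pulling back $P_r$ along a product of maps, as in \cite{GLO15a,GLO15b}, and category weight for classes that come from aspherical spaces \cite{Rud99}.

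\begin{theorem}\label{thm:bound}
Let $q\colon G\to Q$ be a homomorphism, and let $K_1,\dots,K_r$ be subgroups of $Q$, with $K_1$ and $K_2$ disjoint in $Q$. For $s=1,\dots,r$, let $f_s\colon N_s\to BG$ be a map from a connected manifold such that $q\circ (f_s)_\#$ takes $\pi_1(N_s)$ into $K_s$. Let $p_s\colon N_s\to BK_s$ be the resulting map. Write
$$N=\prod_s N_s,\qquad K=\prod_s K_s,\qquad f=\prod_s f_s,\qquad p=\prod_s p_s.$$
Suppose given $w\in H^k(BK)$ and zero-divisors $u_1,\dots,u_m\in H^*\big((BG)^r\big)$ with
$$p^*(w)\cdot f^*(u_1\cdots u_m)\neq 0\in H^*(N).$$
Then $\TC_r(G')\geq k+m$ for every finite-index subgroup $G'\leq G$.
\end{theorem}

\begin{proof}
First take $G'=G$, and suppose that $\TC_r(G)<k+m$. Pulling back $P_r$ along $f$, we obtain an open cover $U_1,\dots,U_{k+m}$ of $N$ such that each $f|_{U_i}$ is homotopic to a map into the diagonal. In particular, each $f^*(u_j)$ vanishes on each $U_i$.

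Let $\ell=(\ell_1,\dots,\ell_r)$ be a loop in some $U_i$. The loops $f_s\circ\ell_s$ are all freely homotopic in $BG$. Thus, if $a_s\in K_s$ represents $p_s\circ\ell_s$, the elements $a_1,\dots,a_r$ are all conjugate in $Q$. Since $K_1$ and $K_2$ are disjoint, $a_1=1$, and so every $a_s=1$. Hence $p$ is trivial on the fundamental group of each component of $U_i$.

It follows that the principal $K$-bundle classified by $p$ is trivial over each $U_i$. Put $U=U_1\cup\cdots\cup U_k$. Over $U$, the trivializations and a partition of unity give an equivariant map from the total space to the join of $k$ copies of $K$. So $p|_U$ factors, up to homotopy, through the quotient of this join by $K$. That quotient is a complex of dimension $k-1$, and therefore $p^*(w)$ vanishes on $U$.

Now $p^*(w)$ lifts to $H^*(N,U)$, and $f^*(u_j)$ lifts to $H^*(N,U_{k+j})$ for each $j$. The product of these lifts lies in $H^*(N,N)=0$. This contradicts the hypothesis.

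For general $G'$, replace $N_s$ by its finite covering that corresponds to the subgroup $(f_s)_\#^{-1}(G')$, and replace $q$ by $q|_{G'}$. Zero-divisors for $G$ restrict to zero-divisors for $G'$, and finite coverings induce injections on rational cohomology. So the hypotheses hold with $G'$ in place of $G$.
\end{proof}

The case $m=0$ gives the form of the criterion of \cite{GLO15a,FO19} that we use most often.

\begin{corollary}\label{cor:max}
Suppose that $\cd(G)\leq d$, and that $A$ and $B$ are disjoint in $G$, with $H_d(A)\neq 0$ and $H_d(B)\neq 0$. Then $\TC_r(G')=rd$ for every finite-index subgroup $G'\leq G$ and every $r\geq 2$.
\end{corollary}

\begin{proof}
Take $Q=G$, $K_2=B$, and $K_s=A$ for $s\neq 2$. By Thom's theorem, rational homology is spanned by the images of fundamental classes of closed oriented smooth manifolds \cite{Tho54}. So for each $s$ we have a connected such manifold $M_s$ of dimension $d$, a map $M_s\to BK_s$, and a class $w_s\in H^d(BK_s)$ that is non-zero on $M_s$. Apply Theorem~\ref{thm:bound} with $N_s=M_s$ and $w=w_1\times\cdots\times w_r$. The opposite inequality is \eqref{eq:upper}.
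\end{proof}

\section{Results for Closed Surfaces}\label{sec:closed}

We recall the construction of Mess \cite{Mes90} (see also \cite{BBM10}). Starting from a torus $S_1$, build the surfaces inductively as
$$S_g=\Sigma_{g-1}\cup_{c_g}\Theta_g.$$
Here $\Sigma_{g-1}$ is $S_{g-1}$ with an open disc removed, $\Theta_g$ is a one-holed torus, and $c_g$ is their common boundary. Identify $\Sigma_{g-1}/c_g$ with $S_{g-1}$. Collapsing $\Theta_g$ to a point then gives a \emph{pinch map} $S_g\to S_{g-1}$. We obtain a decomposition
$$H_1(S_g)=V_1\oplus\cdots\oplus V_g,$$
orthogonal for the intersection form, with $V_1=H_1(S_1)$ and $V_j=H_1(\Theta_j)$ for $j\geq 2$. The pinch map induces the projection that forgets $V_g$.

Suppose that $g\geq 3$, and let $\Mod(\Sigma_{g-1})$ be the mapping class group relative to the boundary. Collapsing the boundary to a marked point, and then forgetting that point, gives surjections
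$$\Mod(\Sigma_{g-1})\longrightarrow \Mod_{g-1,1}\longrightarrow\Mod_{g-1}.$$
The kernel of the first is the central infinite cyclic group generated by $T_{c_g}$. The kernel of the second is the point-pushing subgroup, a copy of $\pi_1(S_{g-1})$ that acts on $\pi_1(S_{g-1})$ by inner automorphisms. The kernel $\Upsilon$ of the composite is the fundamental group of the unit tangent bundle of $S_{g-1}$. Also, extension by the identity embeds $\Mod(\Sigma_{g-1})$ in $\Mod_g$. For these facts see \cite[Sec.3.6, Sec.4.2]{FM12}.

Now set $A_2=\langle T_{c_2}\rangle$. For $g\geq 3$, let $A_g$ be the preimage of $A_{g-1}$ in $\Mod(\Sigma_{g-1})$, regarded as a subgroup of $\Mod_g$. We have an extension
\begin{equation}\label{eq:mess}
1\longrightarrow\Upsilon\longrightarrow A_g\stackrel{\rho}{\longrightarrow}A_{g-1}\longrightarrow 1.
\end{equation}
Each element of $A_g$ is represented by a homeomorphism that is the identity on $\Theta_g$. Since $H_1(\Sigma_{g-1};\Z)=H_1(S_{g-1};\Z)$, induction shows that $A_g\leq\I_g$. The following lemma is due to Mess.

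\begin{lemma}\label{lem:mess}
We have $\cd(A_g)=3g-5$ and $H_{3g-5}(A_g)\cong\Q$.
\end{lemma}

\begin{proof}
This is clear for $g=2$. For $g\geq 3$ we have $\cd(\Upsilon)=3$, and
$$H_3(\Upsilon)\cong H_2(S_{g-1})\otimes H_1(\langle T_{c_g}\rangle)\cong\Q.$$
The action of $A_{g-1}$ on this group is trivial, because mapping classes preserve orientation and $T_{c_g}$ is central. By induction, $\cd(A_g)\leq 3g-5$, and the top corner of the spectral sequence of \eqref{eq:mess} gives $H_{3g-5}(A_g)\cong H_{3g-8}(A_{g-1})\cong\Q$.
\end{proof}

We need the well-known fact that a Dehn twist moves the curves that cross it. As our curves need not be simple, we include a proof.

\begin{lemma}\label{lem:twist}
Let $c$ be an essential separating simple closed curve in $S_g$. Let $\xi$ be a free homotopy class of oriented closed curves that has no representative on either side of $c$. Then $T_c^n(\xi)\neq\xi$ for all $n\neq 0$.
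\end{lemma}

\begin{proof}
Take a base point on $c$, and write $\pi_1(S_g)=F*_CF'$. Here $F$ and $F'$ are the free fundamental groups of the two sides, and $C=\langle c\rangle$. The element $c$ is not a proper power in $F$ or in $F'$. Consequently,
\begin{equation}\label{eq:malnormal}
v\in (F\cup F')\setminus C\ \text{ and }\ v^{-1}c^iv=c^j\quad\Longrightarrow\quad i=j=0.
\end{equation}
With a suitable orientation of $c$, the twist induces the automorphism $\theta$ that is conjugation by $c$ on $F$ and the identity on $F'$.

Represent $\xi$ by a cyclically reduced word $w=v_1t_1\cdots v_mt_m$, with $m\geq 1$, $v_i\in F\setminus C$ and $t_i\in F'\setminus C$. For every integer $M$, the word
$$\theta^M(w)=(c^Mv_1c^{-M})t_1\cdots(c^Mv_mc^{-M})t_m$$
is also cyclically reduced. Suppose that $T_c^n(\xi)=\xi$ with $n\neq 0$. Then $\theta^M(w)$ is conjugate to $w$ for all $M\in n\Z$. By the conjugacy theorem for amalgams \cite[Th.IV.2.8]{LS77}, each of these elements is conjugate, by an element of $C$, to one of the $2m$ cyclic permutations of $w$. Two different values of $M$ give the same cyclic permutation. Since $\theta$ fixes $c$, we obtain integers $M\neq 0$ and $e$ with
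$$\theta^M(w)=c^ewc^{-e}.$$
Compare the first two syllables of these reduced words. By the normal form theorem, there are integers $k$ and $l$ such that
$$c^Mv_1c^{-M}=c^ev_1c^{-k}\qquad\text{and}\qquad t_1=c^kt_1c^{-l}.$$
By \eqref{eq:malnormal}, the first equation gives $k=M$ and the second gives $k=0$. This is a contradiction.
\end{proof}

Recall that $x,y\in H_1(S_g)$ are a \emph{generic pair} if their components in $V_j$ form a basis of $V_j$, for every $j$.

\begin{theorem}\label{thm:free}
Let $g\geq 2$, and let $\xi$ and $\eta$ be free homotopy classes of oriented closed curves in $S_g$ whose homology classes are a generic pair. If $a\in A_g$ fixes $\xi$ and $\eta$, then $a=1$.
\end{theorem}

\begin{proof}
The homology class of $\xi$ has non-zero components on both sides of $c_g$. By Lemma~\ref{lem:twist}, it is therefore enough to show that $a$ is a power of $T_{c_g}$. For $g=2$ this holds by definition. We proceed by induction, and suppose that $g\geq 3$.

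Represent $a$ by a homeomorphism that is the identity on $\Theta_g$. The pinch map intertwines this homeomorphism with a representative of $\rho(a)$. So $\rho(a)$ fixes the images of $\xi$ and $\eta$ in $S_{g-1}$. Their homology classes are again a generic pair, and hence $\rho(a)=1$. Thus $a\in\Upsilon$, and the image of $a$ in $\Mod_{g-1,1}$ acts on $\pi=\pi_1(S_{g-1})$ as conjugation by some $\alpha\in\pi$. If $\alpha=1$, then $a$ is a power of $T_{c_g}$, as required. So suppose that $\alpha\neq 1$.

Now collapse only the curve $c_g$. This gives a map $S_g\to S_{g-1}\vee(S^1\times S^1)$, to a space with fundamental group $\pi*\Z^2$. Our homeomorphism descends to this space. It induces the automorphism that is conjugation by $\alpha$ on $\pi$ and the identity on $\Z^2$.

By considering homology, we see that the image of $\xi$ is not conjugate into either free factor. So it is represented by a cyclically reduced word $v_1t_1\cdots v_mt_m$, with $m\geq 1$, $v_i\in\pi\setminus\{1\}$ and $t_i\in\Z^2\setminus\{1\}$. As $a$ fixes $\xi$, this word is conjugate to
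$$(\alpha v_1\alpha^{-1})t_1\cdots(\alpha v_m\alpha^{-1})t_m.$$
In a free product, conjugate cyclically reduced words of length at least two are cyclic permutations of each other \cite[Th.IV.1.4]{LS77}. Hence conjugation by $\alpha$ permutes the finite set $\{v_1,\dots,v_m\}$, and $\alpha^{m!}$ commutes with every $v_i$.

Because $g-1\geq 2$, the element $\alpha$ lies in a unique maximal cyclic subgroup $Z\leq\pi$, and $Z$ is the centralizer of every non-zero power of $\alpha$. Therefore all the $v_i$ lie in $Z$. The projection of the homology class of $\xi$ to $H_1(S_{g-1})$ is $\sum_i[v_i]$, so it lies in the image of $H_1(Z)\cong\Q$. The same argument applies to $\eta$, with the same subgroup $Z$. Thus the two projections are linearly dependent. But their components in $V_1$ form a basis, and we have a contradiction.
\end{proof}

It remains to place a handle in general position. Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H_1(S_g;\Z)$ with $a_j,b_j\in V_j$, and put
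\begin{equation}\label{eq:generic}
x_0=a_1+\cdots+a_g,\qquad y_0=g\,b_1-b_2-\cdots-b_g.
\end{equation}
This is a generic pair, with intersection number $g-(g-1)=1$. So it extends to a symplectic basis. The map $\Mod_g\to\mathrm{Sp}(2g,\Z)$ is onto \cite[Th.6.4]{FM12}, and we fix $\gamma\in\Mod_g$ with $\gamma_*(a_g)=x_0$ and $\gamma_*(b_g)=y_0$.

\begin{theorem}\label{thm:closed}
For $g\geq 2$, the subgroups $A_g$ and $B_g=\gamma A_g\gamma^{-1}$ are disjoint in $\I_g$. Every finite-index subgroup $G\leq\I_g$ has
$$\TC_r(G)=r(3g-5)\qquad\text{for all } r\geq 2.$$
\end{theorem}

\begin{proof}
Note that $B_g\leq\I_g$, since $\I_g$ is normal in $\Mod_g$. Choose oriented curves $\xi_0$ and $\eta_0$ in $\Theta_g$ that represent $a_g$ and $b_g$. They are fixed by $A_g$. For $h\in\I_g$, the group $hB_gh^{-1}$ therefore fixes $h\gamma(\xi_0)$ and $h\gamma(\eta_0)$. Because $h$ acts trivially on homology, these curves represent the generic pair $x_0,y_0$. Theorem~\ref{thm:free} gives $A_g\cap hB_gh^{-1}=\{1\}$.

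By \cite{BBM10} we have $\cd(\I_g)=3g-5$. Now apply Lemma~\ref{lem:mess} and Corollary~\ref{cor:max}.
\end{proof}

\begin{corollary}\label{cor:geodesics}
Let $x,y\in H_1(S_g;\Z)$ have intersection number $1$. Let $\Omega$ be the $\I_g$-set of pairs of free homotopy classes that represent $x$ and $y$. The covering of $B\I_g$ with fibre $\Omega$ has sectional category $3g-5$.
\end{corollary}

\begin{proof}
The group $\Mod_g$ acts transitively on such pairs $(x,y)$ and normalizes $\I_g$. So we may suppose that $(x,y)=(x_0,y_0)$. By Theorem~\ref{thm:free}, $A_g$ acts freely on $\Omega$. The pullback of the covering to $BA_g$ is thus a disjoint union of universal coverings, and has sectional category $\cat(BA_g)=3g-5$. This is a lower bound for the original covering, and $\cat(B\I_g)=3g-5$ is an upper bound.
\end{proof}

Torelli space is a $K(\I_g,1)$, and each non-trivial free homotopy class in a closed hyperbolic surface contains a unique geodesic. So this is Corollary~\ref{intro:geodesics}.

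For the smaller groups $\K_g$ and $\SI_g$, abelian subgroups suffice. A separating simple closed curve splits $H_1(S_g)$ into two summands. Say that the curve \emph{cuts} a class $x$ if both components of $x$ are non-zero. By a \emph{separating system} we mean a set $\mathcal{C}$ of disjoint, pairwise non-isotopic, essential separating simple closed curves. The twists about these curves freely generate an abelian subgroup $\langle\mathcal{C}\rangle\leq\K_g$.

\begin{lemma}\label{lem:cut}
Let $\mathcal{C}$ and $\mathcal{C}'$ be separating systems. Suppose that some class $x\in H_1(S_g)$ is cut by every curve of $\mathcal{C}$ and by no curve of $\mathcal{C}'$. Then $\langle\mathcal{C}\rangle$ and $\langle\mathcal{C}'\rangle$ are disjoint in $\I_g$.
\end{lemma}

\begin{proof}
A multitwist determines the isotopy classes of the curves that occur in it with non-zero exponent \cite[Lem.3.17]{FM12}. So if $\langle\mathcal{C}\rangle\cap h\langle\mathcal{C}'\rangle h^{-1}\neq\{1\}$, then some $c\in\mathcal{C}$ is isotopic to $h(c')$ for some $c'\in\mathcal{C}'$. If $h\in\I_g$, the curves $c$ and $c'$ then give the same splitting of homology. This is impossible, since only one of them cuts $x$.
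\end{proof}

\begin{theorem}\label{thm:johnson}
Let $g\geq 2$ and $r\geq 2$. Then $\TC_r(G)=r(2g-3)$ for every finite-index subgroup $G\leq\K_g$, and $\TC_r(G)=r(g-1)$ for every finite-index subgroup $G\leq\SI_g$.
\end{theorem}

\begin{proof}
We have $\cd(\K_g)=2g-3$ by \cite{BBM10}, and $\cd(\SI_g)=g-1$ by \cite{BCM13}. By Corollary~\ref{cor:max}, it is enough to find disjoint free abelian subgroups of these ranks.

For $\K_g$, choose disjoint one-holed tori with homology $V_1,\dots,V_g$. If $g\geq 3$, let $\mathcal{C}$ consist of their boundaries, together with $g-3$ curves that divide the complementary $g$-holed sphere into pairs of pants. If $g=2$, let $\mathcal{C}$ consist of one of the two boundaries. This is a separating system of $2g-3$ curves. Each of them splits the homology into two non-zero sums of the $V_j$. So each cuts the class $x_0$ of \eqref{eq:generic}, and none cuts $a_g$. Hence no curve of $\gamma(\mathcal{C})$ cuts $x_0$, and Lemma~\ref{lem:cut} applies to $\mathcal{C}$ and $\gamma(\mathcal{C})$.

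For $\SI_g$, take a standard chain of curves $d_1,\dots,d_{2g}$, each preserved by the hyperelliptic involution. Their classes are a basis of $H_1(S_g)$. For $1\leq j\leq g-1$, let $e_j$ be the boundary of a regular neighbourhood of $d_2\cup\cdots\cup d_{2j+1}$, and let $e'_j$ be that of $d_1\cup\cdots\cup d_{2j}$. With nested neighbourhoods, $\{e_j\}$ and $\{e'_j\}$ are separating systems. By the chain relation \cite[Prop.4.12]{FM12}, the twists about these curves are products of the $T_{d_i}$, so they lie in $\SI_g$. No $e'_j$ cuts $[d_1]$. On the other hand, $[d_1]$ does not lie in the span of $[d_2],\dots,[d_{2j+1}]$, and it is not orthogonal to that span. So every $e_j$ cuts $[d_1]$, and Lemma~\ref{lem:cut} applies again.
\end{proof}

\section{From Closed Surfaces to Marked Surfaces}\label{sec:marked}

Let $\Mod_{g,n}$ be the pure mapping class group of $S_g$ with $n\geq 1$ marked points, where $g\geq 2$. The kernel of the forgetful map $\Mod_{g,n}\to\Mod_g$ is an iterated extension of $\pi_1(S_g)$ and $n-1$ free groups, by the Birman exact sequence \cite[Th.4.6]{FM12}. For a subgroup $Q\leq\I_g$, write $Q_n$ for its preimage in $\Mod_{g,n}$. Then
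\begin{equation}\label{eq:cdmarked}
\cd(Q_n)\leq\cd(Q)+n+1.
\end{equation}

\begin{remark}\label{rem:nopair}
A subgroup of $\I_{g,1}$ of cohomological dimension $3g-3$ must meet the point-pushing subgroup $\pi_1(S_g)$ in a group of dimension $2$, and hence in a subgroup of finite index. Any two such subgroups of $\I_{g,1}$ thus intersect non-trivially. This is why we need the full statement of Theorem~\ref{thm:bound}.
\end{remark}

The additional zero-divisors come from the Johnson homomorphism \cite{Joh80}, by way of the following standard fact.

\begin{lemma}\label{lem:extend}
Restriction to the point-pushing subgroup gives a surjection $H^1(\I_{g,1})\to H^1(S_g)$.
\end{lemma}

\begin{proof}
Put $\pi=\pi_1(S_g)$ and $H=H_1(S_g)$. The second quotient of the lower central series of $\pi$ is, rationally, $\Lambda^2H/\langle\omega\rangle$, where $\omega$ is the symplectic element. The Johnson homomorphism
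$$\I_{g,1}\longrightarrow\Hom\big(H,\Lambda^2H/\langle\omega\rangle\big)$$
sends $\phi$ to the map $[v]\mapsto[\phi(v)v^{-1}]$. It sends conjugation by $\alpha$ to $[\alpha]\wedge(-)$. This map is non-zero when $[\alpha]\neq 0$, since $[\alpha]\wedge H$ has dimension $2g-1>1$. So $H_1(\pi)\to H_1(\I_{g,1})$ is injective.
\end{proof}

The product of zero-divisors in the next proof is of the kind that Cohen and Farber used for configuration spaces of a fixed surface \cite{CF11}. We must show that it remains non-zero after multiplication by a class from the base of a family of surfaces. We do so by pairing with a compactly supported class that exists on the whole family.

\begin{theorem}\label{thm:marked}
Let $Q\leq\I_g$ have $\cd(Q)\leq d$. Suppose that $A$ and $B$ are disjoint in $Q$, with $H_d(A)\neq 0$ and $H_d(B)\neq 0$. Then, for $n\geq 1$ and $r\geq 2$, every finite-index subgroup $G\leq Q_n$ has
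$$\TC_r(G)=r(d+n+1).$$
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:upper} and \eqref{eq:cdmarked}. For the lower bound, we apply Theorem~\ref{thm:bound} to the forgetful homomorphism $Q_n\to Q$.

\emph{The manifolds.} Choose $K_s$, $M_s\to BK_s$ and $w=w_1\times\cdots\times w_r$ as in the proof of Corollary~\ref{cor:max}. The identity component of the diffeomorphism group of $S_g$ is contractible \cite{EE69}. So there is a smooth oriented $S_g$-bundle $E_s\to M_s$ with monodromy $\pi_1(M_s)\to K_s\leq\Mod_g$. Let $W_s$ be the $n$-fold fibre product of $E_s$ over $M_s$, and let $N_s\subseteq W_s$ be the connected open set on which the $n$ points are distinct. The pullback of $E_s$ to $N_s$ has $n$ disjoint sections. Its monodromy gives a map $f_s\colon N_s\to BQ_n$, and the associated map $p_s$ is the composite $N_s\to M_s\to BK_s$. The product $N=\prod_s N_s$ is open in the closed oriented manifold $W=\prod_s W_s$. The latter is a bundle over $M=\prod_s M_s$, with fibre $(S_g)^{rn}$.

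\emph{The zero-divisors.} Let $\mu\in H^2(S_g)$ be the orientation class. As $g\geq 2$, we may choose $x,y,x',y'\in H^1(S_g)$ with
$$xy=x'y'=\mu,\qquad xx'=xy'=yx'=yy'=0.$$
Using Lemma~\ref{lem:extend}, extend each class $z$ among these four to $\I_{g,1}$. Let $z_{s,j}\in H^1\big((BQ_n)^r\big)$ be the pullback of this extension under the map that retains only the $j$th marked point of the $s$th factor. The extension also pulls back, along the monodromy map $E_s\to B\I_{g,1}$, to a class on $E_s$ that restricts to $z$ on the fibre. Pulling this back along the $j$th projection $W_s\to E_s$ gives a class on $W$, which we again call $z_{s,j}$. Its restriction to $N$ is $f^*(z_{s,j})$.

Write $\bar z_j=z_{1,j}-z_{2,j}$, and set
$$u=\bar x_1\bar y_1\bar x'_1\bar y'_1\cdot\prod_{j=2}^n\bar x_j\bar y_j\cdot\prod_{s=3}^r\Big((y_{s,1}-y_{1,1})\prod_{j=1}^n(x_{s,j}-x_{1,j})\Big).$$
On $(BQ_n)^r$, this is a product of $4+2(n-1)+(r-2)(n+1)=r(n+1)$ zero-divisors. Since $w$ has degree $rd$, it remains to show that $wu\in H^*(W)$ has non-zero restriction to $N$.

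\emph{A class with compact support.} For $z\in\{x,y\}$, put
$$\kappa_s(z)=\prod_{j=2}^n(z_{s,j}-z_{s,1})\in H^{n-1}(W_s).$$
We claim that this class lies in the image of $H_c^{n-1}(N_s)$. If $n=1$ there is nothing to prove, as $N_s=W_s$. In general, a non-zero multiple of our extension of $z$ to $E_s$ is represented by a map $\phi\colon E_s\to\R/\Z$. So a non-zero multiple of $\kappa_s(z)$ is the pullback of the orientation class under
$$W_s\longrightarrow(\R/\Z)^{n-1},\qquad (e_1,\dots,e_n)\longmapsto\big(\phi(e_j)-\phi(e_1)\big)_{j=2}^n.$$
The orientation class has a representative supported in a small closed ball about $(1/n,\dots,(n-1)/n)$. On the preimage of this ball, the values $\phi(e_1),\dots,\phi(e_n)$ are distinct. The preimage is therefore a compact subset of $N_s$, which proves the claim. It follows that
$$\kappa=\kappa_1(y)\,\kappa_2(x)\prod_{s=3}^r\kappa_s(y)\in H^{r(n-1)}(W)$$
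comes from $H^*_c(N)$. Hence, if $wu$ vanished on $N$, we would have $wu\kappa=0$ in $H^*(W)$.

\emph{The intersection number.} The class $u\kappa$ has degree $2rn$, which is the dimension of the fibre of $W\to M$. Integration over the fibre gives
$$\langle wu\kappa,[W]\rangle=\pm\langle w,[M]\rangle\cdot\langle u\kappa,[(S_g)^{rn}]\rangle.$$
The first factor is non-zero. To compute the second, write $\mu_{s,j}$ for the orientation class of the $(s,j)$th copy of $S_g$. On the fibre, we have
$$\bar x_j\bar y_j=\mu_{1,j}+\mu_{2,j}-x_{1,j}y_{2,j}+y_{1,j}x_{2,j},$$
and similarly for $\bar x'_1\bar y'_1$. Hence
$$\bar x_1\bar y_1\bar x'_1\bar y'_1=2\mu_{1,1}\mu_{2,1}.$$
This class annihilates $y_{1,1}$ and $x_{2,1}$. In its presence, we may thus replace $\kappa_1(y)\kappa_2(x)$ by $\pm\prod_{j\geq 2}y_{1,j}x_{2,j}$. For each $j\geq 2$, we have
$$\bar x_j\bar y_j\cdot y_{1,j}x_{2,j}=\pm\mu_{1,j}\mu_{2,j}.$$
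The factors considered so far therefore multiply to $\pm 2\prod_{j}\mu_{1,j}\mu_{2,j}$. In the remaining factors we may now delete $y_{1,1}$ and all the $x_{1,j}$. For each $s\geq 3$, this leaves
$$y_{s,1}\prod_{j=1}^n x_{s,j}\cdot\prod_{j=2}^n(y_{s,j}-y_{s,1})=\pm\prod_{j=1}^n\mu_{s,j}.$$
Altogether, $\langle u\kappa,[(S_g)^{rn}]\rangle=\pm 2$. So $wu$ is non-zero on $N$, and Theorem~\ref{thm:bound} gives $\TC_r(G)\geq rd+r(n+1)$.
\end{proof}

\begin{corollary}\label{cor:marked}
For $g\geq 2$, $n\geq 1$ and $r\geq 2$, every finite-index subgroup $G\leq\I_{g,n}$ has $\TC_r(G)=r(3g-4+n)$.
\end{corollary}

\begin{proof}
Take $Q=\I_g$ and $d=3g-5$, with the subgroups of Theorem~\ref{thm:closed}.
\end{proof}

At the other extreme, take $Q$ to be trivial and $d=0$. Then Theorem~\ref{thm:marked} retrieves the value $r(n+1)$ for the pure braid group of $S_g$, found in \cite{CF11} for $r=2$ and in \cite{GG18} for $r\geq 3$.

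\section{Analogues for Automorphisms of Free Groups}\label{sec:free}

Let $F$ be free on $x_1,\dots,x_n$, with $n\geq 3$, and let $F=F^{(1)}\geq F^{(2)}\geq\cdots$ be its lower central series. The quotients $L_k=F^{(k)}/F^{(k+1)}$ form the free Lie ring on the classes $e_i$ of the $x_i$. Let $\IA_n(k)$ be the group of automorphisms that act trivially on $F/F^{(k+1)}$, so that $\IA_n(1)=\IA_n$. The Andreadakis-Johnson homomorphism \cite{And65}
$$\tau_k\colon\IA_n(k)\longrightarrow\Hom(L_1,L_{k+1}),\qquad \tau_k(\phi)(e_i)=[\phi(x_i)x_i^{-1}],$$
has kernel $\IA_n(k+1)$ and is invariant under conjugation by $\IA_n$. If $v\in F^{(k)}$ has class $\bar v\in L_k$, then the inner automorphism $\inn(v)$ lies in $\IA_n(k)$, and $\tau_k(\inn(v))=[\bar v,-]$.

Put $c=[x_1,x_2]$ and $c'=[x_2,x_3]$. Let $A$ be the group of automorphisms
$$x_i\longmapsto c^{p_i}x_ic^{q_i},\qquad\text{with } p_i=q_i=0 \text{ for } i=1,2,$$
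and let $B$ be the group of automorphisms
$$x_i\longmapsto (c')^{p'_i}x_i(c')^{q'_i},\qquad\text{with } p'_i=q'_i=0 \text{ for } i=2,3.$$
These are two copies of the standard free abelian subgroup of $\IA_n$ of rank $2n-4$ (see \cite{BBM07}).

\begin{proposition}\label{prop:IA}
Suppose that $a=hbh^{-1}\inn(v)$, with $a\in A$, $b\in B$, $h\in\IA_n$ and $v\in F$. Then $a=b=1$.
\end{proposition}

\begin{proof}
Let $\bar v$ be the class of $v$ in $L_1$. Applying $\tau_1$, and evaluating at $e_i$, gives
$$(p_i+q_i)[e_1,e_2]-(p'_i+q'_i)[e_2,e_3]=[\bar v,e_i].$$
The case $i=2$ shows that $\bar v=\lambda e_2$ for some $\lambda$. The case $i=1$ then shows that $\lambda=0$. So $p_i+q_i=p'_i+q'_i=0$ for all $i$. Thus $a$ and $b$ lie in $\IA_n(2)$, and $v$ lies in $F^{(2)}$.

Let $\hat v$ be the class of $v$ in $L_2$. Applying $\tau_2$ gives
$$\big[\,p_i[e_1,e_2]-p'_i[e_2,e_3]-\hat v,\ e_i\,\big]=0.$$
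In a free Lie ring, the only elements that commute with a generator are its multiples. Hence $p_i[e_1,e_2]-p'_i[e_2,e_3]=\hat v$ for every $i$. The case $i=2$ gives $\hat v=0$, and then all $p_i$ and $p'_i$ vanish.
\end{proof}

\begin{theorem}\label{thm:IA}
Let $n\geq 3$ and $r\geq 2$. Then $\TC_r(G)=r(2n-4)$ for every finite-index subgroup $G\leq\IO_n$, and $\TC_r(G)=r(2n-3)$ for every finite-index subgroup $G\leq\IA_n$.
\end{theorem}

\begin{proof}
Bestvina, Bux and Margalit proved that $\cd(\IO_n)=2n-4$ \cite{BBM07}. By Proposition~\ref{prop:IA}, $A$ and $B$ embed in $\IO_n$ as disjoint subgroups. Corollary~\ref{cor:max} gives the first assertion.

The kernel of $\IA_n\to\IO_n$ is free, so $\cd(\IA_n)\leq 2n-3$. Since $A$ fixes $c$ and $B$ fixes $c'$, we have free abelian subgroups $A\times\langle\inn(c)\rangle$ and $B\times\langle\inn(c')\rangle$ of rank $2n-3$. Suppose that
$$a\inn(c)^m=h\,b\inn(c')^{m'}h^{-1},$$
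with $a\in A$, $b\in B$ and $h\in\IA_n$. Proposition~\ref{prop:IA} gives $a=b=1$, and so $c^m=h(c')^{m'}$ in $F$. As $h$ acts trivially on $L_2$, we obtain $m[e_1,e_2]=m'[e_2,e_3]$. Hence $m=m'=0$. The two subgroups are thus disjoint in $\IA_n$, and Corollary~\ref{cor:max} gives the second assertion.
\end{proof}

We close with two cases that our arguments leave open. The Torelli group of a genus $g$ surface with one boundary component is a central extension of $\I_{g,1}$ by $\Z$, of cohomological dimension $3g-2$. The proof of Theorem~\ref{thm:marked} does not carry over to it, because the class $\mu$ vanishes on the unit tangent bundle.

\begin{question}
Does the Torelli group of a surface of genus $g\geq 2$ with one boundary component have $\TC_r$ equal to $r(3g-2)-1$?
\end{question}

Also, our lower bounds for subgroups of $\I_g$ rely on explicit subgroups of full dimension. We do not have such subgroups for the deeper terms of the Johnson filtration.

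\begin{question}
Is $\TC_r(G)=\cd(G^r)$ for every subgroup $G\leq\I_g$ that is normal in $\Mod_g$?
\end{question}

\end{document}
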